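% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title
Separable defect extensions of algebraically maximal fields
\endtitle
\date
\enddate
\abstract Let $p$ be a prime. We prove that there are complete valued fields of rank one, both of characteristic zero and of characteristic $p$, which have no proper immediate algebraic extension, but have a Galois extension of degree $p^2$ and defect $p$. This answers a question of Kuhlmann. We also determine, in every rank, the value groups and residue fields for which an algebraically maximal field can have a separable extension with non-trivial defect.
\endabstract
\endtopmatter
\document
\footnote""{\it 2020 Mathematics Subject Classification. \rm 12J10, 12J20, 12J25.}

\heading 1. Introduction
\endheading

For a valued field $K$ we write $\Gamma_K$, $\bold k_K$ and $\Cal O_K$ for its value group, residue field and valuation ring, and $v$ for its valuation. An extension $L|K$ of valued fields is immediate if $\Gamma_L=\Gamma_K$ and $\bold k_L=\bold k_K$. A valued field is algebraically maximal if it has no proper immediate algebraic extension. Such a field is henselian. The defect of a finite extension $L$ of a henselian field $K$ is the number
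$$d(L|K)={[L:K]\over(\Gamma_L:\Gamma_K)[\bold k_L:\bold k_K]}.$$
We call $K$ separably defectless if $d(L|K)=1$ for every finite separable extension $L|K$. A henselian field all of whose finite extensions have defect one is algebraically maximal, and this paper is about the failure of the converse. In [7] Kuhlmann poses the following problem: is there an algebraically maximal field of rank one, that is, with $0\neq\Gamma_K\subseteq\Bbb R$, which is not separably defectless? The answer is given by

\proclaim{Theorem 1.1} For every prime $p$ there are valued fields $K$, both of characteristic zero and of characteristic $p$, with value group $\Bbb Z_{(p)}$ and residue field $\overline{\Bbb F}_p$, such that
\roster
\item"$(i)$" the field $K$ is algebraically maximal,
\item"$(ii)$" there is a Galois extension of $K$ with group $(\Bbb Z/p\Bbb Z)^2$ and defect $p$,
\item"$(iii)$" the completion of $K$ also has properties $(i)$ and $(ii)$,
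\item"$(iv)$" the transcendence degree of $K$ is one over $\Bbb Q$, respectively two over $\Bbb F_p$.
\endroster
\endproclaim

The transcendence degrees in $(iv)$ are the smallest possible (see Proposition 5.4).

An algebraically maximal field with a defect extension was constructed by Delon (Exemple 1.51 of [2]; we follow the corrected version in section 3 of [7]). It is the algebraic closure of $\Bbb F_p(t,x^p+ty^p)$ in $\Bbb F_p((t))$, where the power series $x$ and $y$ are algebraically independent over $\Bbb F_p(t)$. Its valuation is discrete, so its separable extensions have no defect, and the inseparable defect disappears in the completion. Kuhlmann obtains separable defect extensions by making Delon's field the residue field of a second discrete valuation (Theorem 1.2 of [7]). His examples therefore have rank two.

Our method is not restricted to a particular value group, and it leads to a complete classification. By a {\it type} we mean a triple $(\Gamma,\bold k,\nu)$ where $\Gamma$ is an ordered abelian group, $\bold k$ is a field of characteristic $p>0$, and $\nu$ is either a positive element of $\Gamma$ or $\infty$. A valued field $K$ has this type if $\Gamma_K=\Gamma$, $\bold k_K=\bold k$ and $v(p)=\nu$. So $\nu=\infty$ means that $K$ has characteristic $p$. We count the trivial group as cyclic.

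\proclaim{Theorem 1.2} Let $(\Gamma,\bold k,\nu)$ be a type. Let $\Delta$ be the smallest convex subgroup of $\Gamma$ containing $\nu$ if $\nu\neq\infty$, and let $\Delta=\Gamma$ otherwise. Then the following are equivalent:
\roster
\item"$(i)$" every algebraically maximal field of this type is separably defectless,
\item"$(ii)$" no algebraically maximal field of this type has a separable extension of degree $p^2$ and defect $p$,
\item"$(iii)$" either $\Delta$ is cyclic, or $\bold k$ is perfect and $\Delta$ has a $p$-divisible convex subgroup with cyclic quotient.
\endroster
\endproclaim

There is no defect in residue characteristic zero, so this covers all valued fields. Kuhlmann's examples have the lexicographically ordered group $\Bbb Z\times\Bbb Z$ as their value group. In rank one we get

\proclaim{Corollary 1.3} Let $(\Gamma,\bold k,\nu)$ be a type with $\Gamma\subseteq\Bbb R$. There is an algebraically maximal field of this type which is not separably defectless if and only if $\Gamma$ is dense in $\Bbb R$, and $\Gamma\neq p\Gamma$ or $\bold k$ is imperfect. In this case the field can be chosen to be complete.
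\endproclaim

From Delon's example we take the element $s=x^p+ty^p$ and the idea that one element cannot account for two algebraically independent ones. The difference is that our $x$ and $y$ are limits, in the sense of Kaplansky [4], of series whose terms have {\it bounded} values. The relation between $s$, $x$ and $y$ is then needed only up to a fixed precision, so it survives completion, the passage to separable equations, and the passage to characteristic zero. On the other hand the completion is no longer a maximal field, so the argument of [2] and [7] for algebraic maximality is not available. Instead we show by a count of transcendence degrees that the defect survives in a maximal immediate algebraic extension.

The paper is organised as follows. In the second section we collect the facts about the defect which we need. In the third section we construct two series whose limits are always algebraically independent. We use them in the fourth section to produce defect extensions and to prove Theorem 1.1. The last section contains the proofs of Theorem 1.2 and Corollary 1.3.

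\heading 2. The defect and best approximations
\endheading

\definition{Notation 2.1} For a valued field $K$ let $\overline K$ be an algebraic closure with a fixed extension of $v$. Any two extensions of $v$ to $\overline K$ are conjugate, so every valued algebraic extension of $K$ embeds into $\overline K$ over $K$. For $\theta\in\overline K$ we put
$$v(\theta-K)=\{v(\theta-c)\mid c\in K\}\subseteq\Gamma_{\overline K}\cup\{\infty\}.$$
When $K$ has rank one we let $\widehat K$ denote its completion.
\enddefinition

\proclaim{Theorem 2.2} Let $L$ be a finite extension of a henselian field $K$.
\roster
\item"$(i)$" If $\bold k_K$ has characteristic zero then $d(L|K)=1$. If it has characteristic $p$ then $d(L|K)=p^m$ for an integer $m\geq0$.
\item"$(ii)$" If $\Gamma_K$ is cyclic and $L|K$ is separable then $d(L|K)=1$.
\item"$(iii)$" If $K$ is algebraically maximal, $\bold k_K$ is perfect of characteristic $p$ and $\Gamma_K$ is $p$-divisible, then $d(L|K)=1$.
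\endroster
\endproclaim
\demo{Proof} Claim $(i)$ is Ostrowski's lemma; see section 2 of [7]. Claim $(ii)$ follows from Propositions 8 and 10 of Chapter I of [9]. Claim $(iii)$ is contained in Theorem 3.2 of [6].\qed
\enddemo

Note also that the defect is multiplicative in towers, by its definition.

\proclaim{Theorem (Kaplansky) 2.3} A valued field $K$ is algebraically maximal if and only if $v(\theta-K)$ has a largest element for every $\theta\in\overline K$.
\endproclaim
\demo{Proof} If $\theta\notin K$ and $K(\theta)|K$ is immediate then there is no largest element, by Theorem 1 of [4]. Conversely, if there is no largest element then $\theta$ is a limit of a pseudo-convergent set in $K$ which has no limit in $K$. This set is of algebraic type because $\theta$ is algebraic. Hence $K$ has a proper immediate algebraic extension by Theorem 3 of [4].\qed
\enddemo

\proclaim{Lemma 2.4} If $K$ is algebraically maximal of rank one then so is $\widehat K$.
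\endproclaim
\demo{Proof} Let $\theta\notin\widehat K$ be algebraic over $\widehat K$. Since $\widehat K$ is complete there is a real number $\gamma$ such that $v(\theta-c)<\gamma$ for every $c\in\widehat K$. By the continuity of roots there is a $\theta'$ algebraic over $K$ with $v(\theta-\theta')>\gamma$. As $K$ is dense in $\widehat K$ we get
$$v(\theta-\widehat K)=v(\theta'-\widehat K)=v(\theta'-K).$$
Now apply Theorem 2.3, first to $K$ and then to $\widehat K$.\qed
\enddemo

The next two results are standard, and we give their proofs in the form we need.

\proclaim{Lemma 2.5} Let $L$ be a finite extension of a henselian field $K$ with $d(L|K)=1$, let $W\subseteq L$ be a $K$-linear subspace, and let $\sigma\in L$. Then there is a $w\in W$ such that $v(\sigma-w)\geq v(\sigma-w')$ for every $w'\in W$.
\endproclaim
\demo{Proof} Call a direct sum of subspaces of $L$ orthogonal if the value of each of its elements is the minimum of the values of the components. Call a basis orthogonal if the sum of the lines spanned by its members is orthogonal. Take elements of $L$ whose values represent $\Gamma_L/\Gamma_K$, and units whose residues form a basis of $\bold k_L$ over $\bold k_K$. Their products are an orthogonal basis of their span, and this span is $L$ because $d(L|K)=1$.

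We claim that if $V\subseteq L$ has an orthogonal basis $e_1,\ldots,e_m$ then every subspace $W\subseteq V$ has an orthogonal complement in $V$. We use induction on $\dim W$, the case $W=0$ being trivial. Let $w_0=\sum c_ie_i$ be a non-zero element of $W$, choose $j$ with $v(c_je_j)=v(w_0)$, and let $V'$ be the span of the $e_i$ with $i\neq j$. For $c\in K$ and $u\in V'$ the coefficient of $e_j$ shows that $v(cw_0+u)\leq v(cw_0)$, and hence $v(cw_0+u)=\min\{v(cw_0),v(u)\}$. So $V=Kw_0\oplus V'$ is orthogonal, and $W=Kw_0\oplus(W\cap V')$. An orthogonal complement of $W\cap V'$ in $V'$ exists by induction, and it is an orthogonal complement of $W$ in $V$.

Therefore there is an orthogonal decomposition $L=W\oplus U$. Write $\sigma=w+u$ accordingly. Then $v(\sigma-w')\leq v(u)=v(\sigma-w)$ for every $w'\in W$.\qed
\enddemo

\proclaim{Proposition 2.6} Let $F$ be a valued field, let $\Gamma$ be an ordered abelian group containing $\Gamma_F$, and let $\bold k$ be an extension of $\bold k_F$. Then there are a valued extension $K|F$ and a transcendence basis $T$ of $K|F$ such that
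\roster
\item"$(i)$" the field $K$ is algebraically maximal, $\Gamma_K=\Gamma$ and $\bold k_K=\bold k$,
\item"$(ii)$" the cardinality of $T$ is $\dim_{\Bbb Q}((\Gamma/\Gamma_F)\otimes\Bbb Q)+\text{\rm trdeg}(\bold k|\bold k_F)$,
\item"$(iii)$" the set $T$ is algebraically independent over every subfield $F'\subseteq K$ with $\Gamma_{F'}\subseteq\Gamma_F$ and $\bold k_{F'}\subseteq\bold k_F$.
\endroster
\endproclaim
\demo{Proof} Choose elements $\gamma_i\in\Gamma$ whose images form a basis of $(\Gamma/\Gamma_F)\otimes\Bbb Q$, and a transcendence basis $(c_j)$ of $\bold k|\bold k_F$. Let $T$ consist of indeterminates $X_i$ and $Y_j$. Give $F(T)$ the Gauss valuation for which $X_i$ has value $\gamma_i$ and $Y_j$ is a unit with residue $c_j$. Then $\Gamma/\Gamma_{F(T)}$ is a torsion group and $\bold k$ is algebraic over $\bold k_{F(T)}$. Hence $F(T)$ has an algebraic extension with value group $\Gamma$ and residue field $\bold k$; it is obtained by successively adjoining radicals and roots of lifts of minimal polynomials (see Theorem 2.14 of [5]). By Zorn's lemma the latter field has a maximal immediate algebraic extension $K$, which satisfies $(i)$ and $(ii)$.

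For $F'$ as in $(iii)$ the values of the $X_i$ are rationally independent modulo $\Gamma_{F'}$, and the residues of the $Y_j$ are algebraically independent over $\bold k_{F'}$. This implies that $T$ is algebraically independent over $F'$, by Theorem 1 of \S10.3 of Chapter VI of [1].\qed
\enddemo

\heading 3. Two series with algebraically independent limits
\endheading

\definition{Definition 3.1} Let $F$ be a valued field and let $c_1,c_2,\ldots\in F^*$ have strictly increasing values. For a set $S$ of positive integers consider the formal series $\sum_{i\in S}c_i$ and its partial sums
$$z_n=\sum_{i\in S,\ i<n}c_i\qquad(n\geq1).$$
An element $z$ of a valued extension of $F$ is a {\it limit} of the series if $v(z-z_n)\geq v(c_n)$ for every $n$. Limits need not be unique. We call the series {\it transcendental} over $F$ if it has no limit in $\overline F$.
\enddefinition

The second half of the next lemma is a special case of Theorem 2 of [4].

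\proclaim{Lemma 3.2} The following hold.
\roster
\item"$(i)$" If $F$ is countable then $\sum_{i\in S}c_i$ is transcendental over $F$ for some $S$.
\item"$(ii)$" A transcendental series has a limit in some valued extension of $F$. Every limit $z$ is transcendental over $F$, the extension $F(z)|F$ is immediate, and for $f\in F[X]$ the value $v(f(z))$ does not depend on the choice of $z$.
\endroster
\endproclaim
\demo{Proof} Let $S\neq S'$ and let $m$ be the smallest integer which lies in exactly one of these sets. The partial sums of index $m+1$ of the two series differ by $\pm c_m$. A common limit would give $v(c_m)\geq v(c_{m+1})$, which is false. So each element of $\overline F$ is a limit for at most one $S$. There are uncountably many sets $S$, and claim $(i)$ follows.

Assume that the series is transcendental, and let $a\in\overline F$. Since $a$ is not a limit there is an $n$ with $v(z_n-a)<v(c_n)$, and then the same inequality holds for every larger $n$. Let $u$ be either a limit, or a partial sum $z_m$ with $m\geq n$. Then $v(u-z_n)\geq v(c_n)$, so $(u-a)/(z_n-a)$ is a unit with residue $1$. By factoring a non-zero polynomial $f\in F[X]$ over $\overline F$ we find an $n$ such that $f(z_n)\neq0$ and
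$$v\big(f(u)/f(z_n)-1\big)>0\tag3.2.1$$
for all such $u$.

In particular $v(f(z_m))$ is independent of $m$ for large $m$. This eventual value defines a valuation on $F(X)$ for which $X$ is a limit of the series. If $z$ is any limit then (3.2.1) shows that $f(z)\neq0$ and that $v(f(z))$ is the eventual value. It also shows that every non-zero element of $F(z)$ is the product of an element of $F$ and a unit with residue $1$. So $F(z)|F$ is immediate.\qed
\enddemo

\proclaim{Proposition 3.3} Let $E$ be a countable valued field, and let $(a_i)$ and $(b_i)$ be sequences in $E^*$, each with strictly increasing values. Then there are series $\sum_{i\in S}a_i$ and $\sum_{i\in S'}b_i$ such that
\roster
\item"$(i)$" some valued extension of $E$ contains limits of both series,
\item"$(ii)$" whenever $x'$ and $y'$ are limits of the first and the second series in a valued extension of $E$, the extension $E(x',y')|E$ is immediate and has transcendence degree two.
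\endroster
\endproclaim
\demo{Proof} We use Lemma 3.2 twice. Choose $S$ such that the first series is transcendental over $E$, and let $x$ be a limit. The field $E(x)$ is countable, so we can choose $S'$ such that the second series is transcendental over $E(x)$. It has a limit in an extension of $E(x)$, which gives $(i)$.

Let $x'$ and $y'$ be as in $(ii)$. Then $E(x')|E$ is immediate and transcendental, and $x\mapsto x'$ defines an isomorphism $E(x)\rightarrow E(x')$ of valued fields over $E$. It fixes every $b_i$, so the second series is transcendental over $E(x')$. Therefore $E(x',y')|E(x')$ is immediate and transcendental as well.\qed
\enddemo

\heading 4. Algebraically maximal fields with separable defect extensions
\endheading

\definition{Definition 4.1} We call a type $(\Gamma,\bold k,\nu)$ {\it interlaced} if there are elements $\delta\geq0$, $\eta$, $\alpha_i$ and $\beta_i$ of $\Gamma$, for $i\geq1$, such that
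\roster
\item"$(a)$" either $\delta\notin p\Gamma$, or $\delta=0$ and $\bold k$ is imperfect,
\item"$(b)$" for every $i$ we have $0<p\alpha_i\leq\delta+p\beta_i<p\alpha_{i+1}<\eta\leq\nu$.
\endroster
Condition $(b)$ implies that both $(\alpha_i)$ and $(\beta_i)$ are strictly increasing.
\enddefinition

\definition{Notation 4.2} Fix an interlaced type and elements as above. Let $\Gamma_0\subseteq\Gamma$ be the group generated by $\delta$, $\eta$, all $\alpha_i$ and $\beta_i$, and by $\nu$ if it is finite. If $\delta\neq0$ let $\bold k_0=\Bbb F_p$. If $\delta=0$ choose a $c\in\bold k$ which is not a $p$-th power and let $\bold k_0=\Bbb F_p(c)$.

Apply Proposition 2.6 to $\Bbb Q$ with the valuation $\nu\cdot\text{ord}_p$ if $\nu\neq\infty$, and to the trivially valued field $\Bbb F_p$ otherwise. We get a countable valued field $E$ of type $(\Gamma_0,\bold k_0,\nu)$. Choose $t,a_i,b_i\in E$ with
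$$v(t)=\delta,\qquad v(a_i)=\alpha_i,\qquad v(b_i)=\beta_i,$$
where $t$ has residue $c$ if $\delta=0$. Take two series as in Proposition 3.3, and let $x_n$ and $y_n$ be their partial sums. By a {\it pair of limits} in a valued extension of $E$ we mean a pair $(x',y')$ such that
$$v(x'-x_n)\geq\alpha_n\quad\text{and}\quad v(y'-y_n)\geq\beta_n\quad\text{for every }n.$$
Fix a pair of limits $(x,y)$ and put
$$s=x^p+ty^p.$$
The element $s$ is transcendental over $E$, and the subfield $E(s)$ of $E(x,y)$ is an immediate extension of $E$. Finally let $K|E(s)$ and $T$ be the extension and the transcendence basis given by Proposition 2.6 for $\Gamma$ and $\bold k$. Then $K$ is algebraically maximal of type $(\Gamma,\bold k,\nu)$.
\enddefinition

\proclaim{Lemma 4.3} The field $K$ contains no pair of limits. If $\Gamma\subseteq\Bbb R$ then neither does $\widehat K$.
\endproclaim
\demo{Proof} Suppose that $(x',y')$ is a pair of limits in $K$. There is a finite subset $T_0\subseteq T$ such that $x'$ and $y'$ are algebraic over $E(s,T_0)$. So the transcendence degree of $E(x',y',T_0)$ over $E$ is at most $|T_0|+1$. On the other hand $E(x',y')$ has value group $\Gamma_0$, residue field $\bold k_0$ and transcendence degree two over $E$, by Proposition 3.3. By claim $(iii)$ of Proposition 2.6 the set $T_0$ is algebraically independent over $E(x',y')$. So the same transcendence degree is $|T_0|+2$, a contradiction.

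By $(b)$ all $\alpha_n$ and $\beta_n$ are smaller than $\eta$. Hence a pair of limits remains one when we change its members by elements of value at least $\eta$. The second claim now follows from the density of $K$ in $\widehat K$.\qed
\enddemo

\proclaim{Lemma 4.4} For every $n$ we have $v(s-x_n^p-ty_n^p)\geq p\alpha_n$.
\endproclaim
\demo{Proof} We have $X^p-Y^p=(X-Y)^p+pg(X,Y)$ where $g$ is a form of degree $p$ with integer coefficients. Since $x_1=y_1=0$, the values of $x$ and $x_n$ are at least $\alpha_1$, and those of $y$ and $y_n$ are at least $\beta_1$. Therefore
$$\align v(x^p-x_n^p)&\geq\min\{p\alpha_n,\ \nu+p\alpha_1\},\\
v(ty^p-ty_n^p)&\geq\min\{\delta+p\beta_n,\ \nu+\delta+p\beta_1\}.\endalign$$
Both minima are at least $p\alpha_n$ by $(b)$.\qed
\enddemo

In the next proof we use two known devices. In characteristic $p$ we make the equation $X^p=a$ separable by adding a linear term of large value, as in section 4 of [7]. In characteristic zero we adjoin a $p$-th root of $t$ and extract $p$-th roots term by term modulo $p$, as in Lemma 4.9 of [8].

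\proclaim{Proposition 4.5} Let $M=K$, or let $\Gamma\subseteq\Bbb R$ and $M=\widehat K$. Then $M$ has a separable extension $L$ of degree $p^2$ and defect $p$. If $M$ has characteristic $p$, or contains a primitive $p$-th root of unity, then $L|M$ is Galois with group $(\Bbb Z/p\Bbb Z)^2$.
\endproclaim
\demo{Proof} The field $M$ is henselian of type $(\Gamma,\bold k,\nu)$. Put $\epsilon=0$ in characteristic zero, and choose $\epsilon\in E$ with $v(\epsilon)=\eta+\delta$ in characteristic $p$. Let $\tau,\sigma\in\overline M$ satisfy
$$\tau^p-\epsilon^{p-1}\tau=t,\qquad\sigma^p-\epsilon^{p-1}\sigma=s,$$
and let $L=M(\tau,\sigma)$. This extension of $M$ is separable. Both $t$ and $s$ lie in $\Cal O_M$, the latter by Lemma 4.4 with $n=1$. So $\tau,\sigma\in\Cal O_L$, and hence
$$v(\tau^p-t)\geq\eta+\delta>v(t),\qquad v(\sigma^p-s)\geq\eta.\tag4.5.1$$
In particular $pv(\tau)=\delta$. If $\delta\notin p\Gamma$ then $v(\tau)$ has order $p$ modulo $\Gamma$. If $\delta=0$ then the residue of $\tau$ is $c^{1/p}$, which has degree $p$ over $\bold k$. In both cases $M(\tau)|M$ has degree $p$ and defect one, and
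$$v(a+\tau b)=\min\{v(a),v(\tau b)\}\qquad(a,b\in M).\tag4.5.2$$

Let $\sigma_n=x_n+\tau y_n$. We have $pv(\tau y_n)\geq\delta+p\beta_1>0$, so $\sigma$, $x_n$ and $\tau y_n$ all lie in $\Cal O_L$. Therefore
$$\split(\sigma-\sigma_n)^p&\equiv\sigma^p-x_n^p-\tau^py_n^p\\
&=(\sigma^p-s)+(s-x_n^p-ty_n^p)-(\tau^p-t)y_n^p\mod p\Cal O_L.\endsplit$$
By (4.5.1) the first term in the last line has value at least $\eta$, and the third has value at least $\eta+\delta+p\beta_1>\eta$. The second has value at least $p\alpha_n$ by Lemma 4.4. Since $p\alpha_n<\eta\leq v(p)$ we get
$$v(\sigma-\sigma_n)\geq\alpha_n\quad\text{for every }n.$$

Suppose that $d(L|M)=1$. Every $\sigma_n$ lies in $W=M+\tau M$. So by Lemma 2.5 there are $x',y'\in M$ such that $w=x'+\tau y'$ satisfies $v(\sigma-w)\geq\alpha_n$ for every $n$. Then $v(w-\sigma_n)\geq\alpha_n$, and (4.5.2) gives
$$v(x'-x_n)\geq\alpha_n,\qquad\delta+pv(y'-y_n)\geq p\alpha_n$$
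for every $n$. Since $p\alpha_{n+1}>\delta+p\beta_n$, the second inequality for $n+1$ shows that $v(y'-y_{n+1})>\beta_n$. As $v(y_{n+1}-y_n)\geq\beta_n$ we get $v(y'-y_n)\geq\beta_n$. So $(x',y')$ is a pair of limits in $M$, which contradicts Lemma 4.3.

Hence $d(L|M(\tau))=d(L|M)>1$. This number is a power of $p$ by Theorem 2.2, and it is at most $[L:M(\tau)]\leq p$. So $d(L|M)=p$ and $[L:M]=p^2$. Under the last assumption of the proposition $M(\tau)$ and $M(\sigma)$ are cyclic over $M$ of degree dividing $p$, by Artin--Schreier or Kummer theory, and the remaining claim follows.\qed
\enddemo

\demo{Proof of Theorem 1.1} Let $\Gamma=\Bbb Z_{(p)}$, let $\bold k=\overline{\Bbb F}_p$, and let $\nu$ be $1$ or $\infty$. Put $\delta=\eta=1$. Both $p\Gamma$ and $1+p\Gamma$ are dense in $\Bbb R$, so we can choose an increasing sequence in the interval $(0,1)$ whose terms lie alternately in these two sets. Thus the type is interlaced. Let $K$ be the field of Notation 4.2. It is algebraically maximal, and so is $\widehat K$ by Lemma 2.4.

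Consider a finite extension of $K$ or $\widehat K$ of degree prime to $p$. Its defect is one by Theorem 2.2, its residue degree is one, and its ramification index is one because $\Bbb Q/\Gamma$ is a $p$-group. So the extension is trivial. In characteristic zero both fields therefore contain the $p$-th roots of unity. Now $(ii)$ and $(iii)$ follow from Proposition 4.5.

By claim $(ii)$ of Proposition 2.6 the field $E$ is algebraic over $\Bbb Q$, respectively of transcendence degree one over $\Bbb F_p$, and $K$ is algebraic over $E(s)$. This proves $(iv)$.\qed
\enddemo

\heading 5. Value groups and residue fields which exclude separable defect
\endheading

\definition{Notation 5.1} From now on $K$ is an arbitrary henselian field. For a convex subgroup $H\subseteq\Gamma_K$ let $v_H$ be the coarsening of $v$ with value group $\Gamma_K/H$, and let $K_H$ be its residue field. We give $K_H$ the valuation induced by $v$, which has value group $H$ and residue field $\bold k_K$. Both valuations are henselian by Corollary 4.1.4 of [3]. For a finite extension $L|K$ let $L_H$ be the residue field of the extension of $v_H$ to $L$, and let $d_H(L|K)$ be the defect with respect to $v_H$. The ramification index of $L|K$ is the product of its ramification index for $v_H$ and that of $L_H|K_H$. Consequently
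$$d(L|K)=d_H(L|K)\cdot d(L_H|K_H).\tag5.1.1$$
\enddefinition

\proclaim{Lemma 5.2} If $K$ is algebraically maximal then so is $K_H$.
\endproclaim
\demo{Proof} Let $K_H(a)|K_H$ be an immediate algebraic extension of degree $m$. Lift the minimal polynomial of $a$ to a monic polynomial over the valuation ring of $v_H$, and let $L|K$ be generated by one of its roots. By the fundamental inequality $[L:K]=m$, the ramification index for $v_H$ is one, and $L_H\cong K_H(a)$. This isomorphism respects the valuations because $K_H$ is henselian. So $L|K$ is immediate, and hence $m=1$.\qed
\enddemo

\proclaim{Lemma 5.3} A type which does not satisfy condition $(iii)$ of Theorem 1.2 is interlaced.
\endproclaim
\demo{Proof} We will use two remarks. A convex subgroup $H\subseteq\Gamma$ satisfies $H\cap p\Gamma=pH$. Moreover if $\nu\neq\infty$ then $\nu$ lies in no proper convex subgroup of $\Delta$.

Assume first that $\Delta$ has a non-zero proper convex subgroup $H$ such that $\bold k$ is imperfect or $H\neq pH$. Let $\delta=0$ if $\bold k$ is imperfect, and let $\delta$ be a positive element of $H\setminus pH$ otherwise. Choose a positive $h\in H$ with $h\geq\delta$, and put $\alpha_i=\beta_i=ih$. Let $\eta=\nu$ if $\nu\neq\infty$, and let $\eta$ be any positive element of $\Delta\setminus H$ otherwise. Then $\eta$ is larger than every element of $H$, and
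$$0<pih\leq\delta+pih<p(i+1)h<\eta.$$
So the type is interlaced.

Now assume that there is no such $H$. The group $\Delta$ is not cyclic, so it is non-zero. Let $\Delta_0$ be the union of its proper convex subgroups. Then $\Delta_0=0$ if $\bold k$ is imperfect, and $\Delta_0$ is $p$-divisible if $\bold k$ is perfect. In both cases the failure of $(iii)$ implies that $\Delta/\Delta_0$ is not cyclic. This quotient has no non-zero proper convex subgroup, so it is archimedean. Therefore there is an order-preserving homomorphism $\phi:\Delta\rightarrow\Bbb R$ with kernel $\Delta_0$ and dense image.

Let $\delta=0$ if $\bold k$ is imperfect. If $\bold k$ is perfect then $\Delta\neq p\Delta$, again because $(iii)$ fails, and we let $\delta$ be a positive element of $\Delta\setminus p\Delta$. Choose $\eta\in\Delta$ with $\phi(\eta)>0$, taking $\eta=\nu$ if $\nu\neq\infty$. Both $\phi(p\Delta)$ and $\phi(\delta+p\Delta)$ are dense in $\Bbb R$. So we can choose $\alpha_1,\beta_1,\alpha_2,\beta_2,\ldots\in\Delta$, in this order, such that
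$$0<\phi(p\alpha_1)<\phi(\delta+p\beta_1)<\phi(p\alpha_2)<\phi(\delta+p\beta_2)<\cdots<\phi(\eta).$$
These inequalities imply $(b)$.\qed
\enddemo

\demo{Proof of Theorem 1.2} Clearly $(i)$ implies $(ii)$. If $(iii)$ fails then the type is interlaced by Lemma 5.3, and so $(ii)$ fails by Proposition 4.5.

Assume now that $(iii)$ holds. Let $K$ be algebraically maximal of the given type and let $L|K$ be finite and separable. If $\nu=\infty$ then $v_\Delta$ is the trivial valuation, and otherwise its residue field has characteristic zero. In both cases $d_\Delta(L|K)=1$ and $L_\Delta|K_\Delta$ is separable. By (5.1.1) and Lemma 5.2 we may replace $L|K$ by $L_\Delta|K_\Delta$, and so assume that $\Gamma_K=\Delta$.

If $\Delta$ is cyclic then $d(L|K)=1$ by claim $(ii)$ of Theorem 2.2. Otherwise $\bold k$ is perfect and there is a $p$-divisible convex subgroup $H$ such that $\Delta/H$ is cyclic. Then $d_H(L|K)=1$ by the same claim. The field $K_H$ is algebraically maximal by Lemma 5.2, so $d(L_H|K_H)=1$ by claim $(iii)$ of Theorem 2.2. Hence $d(L|K)=1$ by (5.1.1).\qed
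\enddemo

\demo{Proof of Corollary 1.3} Here $\Delta=\Gamma$, its only convex subgroups are $0$ and $\Gamma$, and it is cyclic if and only if it is not dense. So the first claim is a special case of Theorem 1.2. The second follows from Lemma 5.3, Proposition 4.5 and Lemma 2.4.\qed
\enddemo

It remains to show that the transcendence degrees in Theorem 1.1 cannot be lowered. Every non-trivial valuation on $\Bbb Q$ or on $\Bbb F_p(t)$ is discrete with finite residue field, so this is a consequence of

\proclaim{Proposition 5.4} Let $K$ be an algebraically maximal field which is algebraic over a discretely valued subfield $F$ with perfect residue field of characteristic $p$. Then $K$ is separably defectless.
\endproclaim
\demo{Proof} The field $\bold k_K$ is perfect, so by claim $(iii)$ of Theorem 2.2 we may assume that there is an $a\in K^*$ with $v(a)\notin p\Gamma_K$. Let $L=K(\theta)$ be a finite separable extension. After replacing $F$ by a finite extension of its henselisation in $K$, we may assume that $F$ is henselian and contains $a$ and the coefficients of the minimal polynomial of $\theta$ over $K$. A generator of $\Gamma_F$ then does not lie in $p\Gamma_K$, and hence $\Gamma_K/\Gamma_F$ has no element of order $p$.

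Let $e$ and $f$ be the ramification index and the residue degree of $F(\theta)|F$. By claim $(ii)$ of Theorem 2.2 we have $[L:K]=[F(\theta):F]=ef$. The map $\Gamma_{F(\theta)}/\Gamma_F\rightarrow\Gamma_L/\Gamma_K$ is injective on the $p$-primary part, so the $p$-part of $e$ divides $(\Gamma_L:\Gamma_K)$. The maximal unramified subextension of $F(\theta)|F$ has degree $f$ and is linearly disjoint from $K$. Its composite with $K$ is thus unramified of degree $f$, and so $f$ divides $[\bold k_L:\bold k_K]$. Therefore $d(L|K)$ is prime to $p$, and it equals one by claim $(i)$ of Theorem 2.2.\qed
\enddemo

\Refs
\ref\no 1\by N. Bourbaki\book Commutative algebra, Chapters 1--7\publ Springer-Verlag\publaddr Berlin\yr 1989\endref

\ref\no 2\by F. Delon\book Quelques propri\'et\'es des corps valu\'es en th\'eorie des mod\`eles\bookinfo Th\`ese\publ Universit\'e Paris VII\yr 1981\endref

\ref\no 3\by A. J. Engler and A. Prestel\book Valued fields\publ Springer-Verlag\publaddr Berlin\yr 2005\endref

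\ref\no 4\by I. Kaplansky\paper Maximal fields with valuations\jour Duke Math. J.\vol 9\yr 1942\pages 303--321\endref

\ref\no 5\by F.-V. Kuhlmann\paper Value groups, residue fields and bad places of rational function fields\jour Trans. Amer. Math. Soc.\vol 356\yr 2004\pages 4559--4600\endref

\ref\no 6\by F.-V. Kuhlmann\paper The algebra and model theory of tame valued fields\jour J. Reine Angew. Math.\vol 719\yr 2016\pages 1--43\endref

\ref\no 7\by F.-V. Kuhlmann\paper On algebraically maximal valued fields that are not defectless\paperinfo arXiv:2601.04872\yr 2026\endref

\ref\no 8\by A. P\'al\paper Solvable points on genus one curves over local fields\paperinfo arXiv preprint\yr 2012\endref

\ref\no 9\by J.-P. Serre\book Local fields\bookinfo GTM 67\publ Springer-Verlag\publaddr New York\yr 1979\endref
\endRefs
\enddocument
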